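\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Lm}{\mathbf{L}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Tt}{\widetilde{\mathbf{T}}}
\newcommand{\Qc}{\mathring{\mathbf{Q}}}
\newcommand{\cL}{\mathcal{L}}
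\newcommand{\cLt}{\widetilde{\mathcal{L}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dz}{\mathsf{d}_z}
\newcommand{\FN}{\mathsf{F}_N}
\newcommand{\EN}{\mathsf{E}_N}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Vecm}{Vec}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Resolvent Approximation for General MIMO Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhuang, Tang, Zhang, Xu, and Song recently obtained a deterministic approximation for the resolvent and the ergodic mutual information of a Rayleigh multiple-input multiple-output (MIMO) channel with an arbitrary covariance matrix. Their convergence rate depends on the rank and band structure of the covariance. This paper gives a short, self-contained proof of that theorem. The stochastic step integrates by parts once, with a random coefficient matrix, and yields an exact identity with two error terms. The deterministic step is a maximum principle and involves no linearized stability operator. The argument also proves more than the original statement. The covariance may be singular, the dependence on the spectral parameter is milder, and the rate $\mathcal{O}(N^{-1})$ extends to channels whose column correlations decay without vanishing.
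\end{abstract}

\begin{IEEEkeywords}
Random Matrix Theory, Correlated Gaussian Matrices, Multiple-Input Multiple-Output, Mutual Information.
\end{IEEEkeywords}

\section{Introduction}

The ergodic mutual information (EMI) of a large multiple-input multiple-output (MIMO) system depends on how its channel coefficients are correlated. Distributed and holographic arrays produce correlations that need not be separable, so it is useful to have one analysis for all Gaussian channels. Zhuang \textit{et al.} \cite{ZTZXS} provided such an analysis. Their main result \cite[Theorem 2]{ZTZXS} approximates the expected resolvent of the channel Gram matrix by the solution of two matrix-valued equations, with an explicit error that is small for many structured channels. An EMI approximation follows by integration.

The proof in \cite{ZTZXS} is long, and we know of no other proof of this rate. It needs two rounds of integration by parts, higher-moment estimates, exponential decay of the inverse of a band matrix, and the inversion of three linear operators on matrices. In this work, we show that the theorem can be proved without any of these.

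\subsection{Related Work}

\textit{Deterministic Approximations for MIMO Channels:}
Gaussian integration by parts and the Poincar\'e--Nash inequality give an $\mathcal{O}(N^{-1})$ error for the unnormalized trace of the resolvent in the Kronecker model \cite{HKLNP}, for sums of Kronecker channels \cite{DL}, and for independent columns \cite{KA}. The theorem of \cite{ZTZXS} contains these rates. Recent work on non-Gaussian channels treats separable correlation \cite{LLP} or independent columns \cite{Louart}.

\textit{Error Terms for Correlated Gaussian Matrices:}
The gap between a Gaussian matrix and its deterministic model comes from terms in which two Gaussian pairings cross. This viewpoint is due to Tropp \cite{Tropp} and Bandeira, Boedihardjo, and van Handel \cite{BBvH}, whose general bounds are stated in terms of norms of the covariance rather than its rank or band structure. We isolate a single crossing term by keeping a denominator random, as is customary in leave-one-out proofs \cite{SB}. To estimate it, we borrow three devices from \cite{ZTZXS}: an orthonormal expansion of the covariance blocks, a bound by block norms, and a commutator with the position matrix. Commutators are a classical tool for the decay of inverse matrices \cite{Jaffard}, and we combine one with the Cauchy--Schwarz argument behind Carlson's inequality \cite{Carlson}.

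\textit{Stability of the Self-Consistent Equations:}
Helton, Rashid Far, and Speicher \cite{HRS} solved such equations in the cone of matrices with positive real part. Haagerup and Thorbj{\o}rnsen \cite{HT} treated an approximate solution as an exact solution at a shifted matrix argument, and we do the same. Lipschitz dependence on that argument is known, see Mai \cite{Mai}, so our stability lemma is not new as an estimate. We give it a direct proof using the noncommutative hyperbolic distance of Belinschi and Vinnikov \cite{BV}. Commutative versions of this distance appear in \cite{AEK,Louart}.

\subsection{Contributions}
We keep the two-step outline of \cite{ZTZXS} and its intermediate matrix, but use none of its results.
\begin{itemize}
\item[1)] One integration by parts gives an exact formula for the stochastic error. Both branches of the convergence rate are read off from the same term, and only variances are needed.
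\item[2)] One commutator and the Cauchy--Schwarz inequality replace the Bernstein inequality and the exponential decay estimate in \cite[Lemmas 1 and 2]{ZTZXS}.
\item[3)] A maximum principle replaces the positive-map analysis in \cite[Appendix D]{ZTZXS}, including its lower bounds on the solution and its use of the Choi and Russo--Dye theorems. The same lemma gives uniqueness and the regularity needed for the EMI.
\item[4)] The resulting bound implies \cite[Theorems 2 and 3]{ZTZXS} without the assumption that the covariance is bounded below.
\end{itemize}
Apart from linear algebra, the outside inputs are the two Gaussian tools, the norm of an i.i.d.\ Gaussian matrix, and Brouwer's fixed point theorem.

\textit{Paper Outline:}
Section \ref{sec:model} sets up the model, Section \ref{sec:main} states the results, and Section \ref{sec:concl} concludes. The appendices contain the proofs.

\textit{Notation:}
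We write $(\cdot)^\top$, $(\cdot)^*$, and $(\cdot)^H$ for the transpose, the conjugate, and the conjugate transpose. The spectral, Frobenius, and trace norms are $\norm{\cdot}$, $\norm{\cdot}_F$, and $\norm{\cdot}_*$, so that $\norm{\X}_*=\max_{\norm{\A}\le1}|\Tr\A\X|$. The matrix $|\X|$ has entries $|[\X]_{i,j}|$. A square matrix is \emph{accretive} if $\Re\X=(\X+\X^H)/2\succeq0$. The operator $\Vecm$ stacks columns, $\e_i$ is a standard basis vector, $\mathbb{U}(M)$ is the unitary group, and $\dz$ is the distance from $z$ to $\mathbb{R}_+=[0,\infty)$.

\section{System Model}\label{sec:model}

A transmitter with $M$ antennas and white Gaussian input communicates with a receiver with $N$ antennas. The channel $\Hm\in\mathbb{C}^{N\times M}$ is circularly symmetric Gaussian, with
\begin{equation}
\Vecm(\Hm)\sim\mathcal{CN}(\mathbf{0},\C/M),\qquad \C\succeq0 .
\end{equation}
We partition $\C$ into $N\times N$ blocks $\C_{ij}$, $1\le i,j\le M$. At noise power $\sigma^2$, the mutual information is $\mathcal{I}(\sigma^2)=\log\det(\I_N+\sigma^{-2}\Hm\Hm^H)$. It is determined by the resolvent
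\begin{equation}
\Q(z)=(\Hm\Hm^H-z\I_N)^{-1},\qquad z\in\mathbb{C}\setminus\mathbb{R}_+ .
\end{equation}
Fix a constant $c\ge1$.
\begin{assumption}\label{as:1}
The dimensions satisfy $c^{-1}\le N/M\le c$.
\end{assumption}
\begin{assumption}\label{as:2}
The covariance satisfies $\norm{\C}\le c$.
\end{assumption}
These are the finite-dimensional forms of \cite[Assumptions 1 and 2]{ZTZXS}. The third assumption made there, a lower bound on the eigenvalues of $\C$, is not needed. From now on, $a\lesssim b$ means that $a\le Kb$ with $K$ depending only on $c$. In particular, $K$ does not depend on $z$.

\section{Main Results}\label{sec:main}

\subsection{The Self-Consistent Equations}
For deterministic $\X$ and $\Y$, put $\cL(\X)=\E[\Hm^H\X\Hm]$ and $\cLt(\Y)=\E[\Hm\Y\Hm^H]$. These are fixed linear maps, which we also apply to random arguments. They satisfy
\begin{equation}\label{eq:L}
[\cL(\X)]_{i,j}=\frac1M\Tr\C_{ji}\X,\qquad \Tr\X\cLt(\Y)=\Tr\cL(\X)\Y .
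\end{equation}
The deterministic approximation is defined by
\begin{equation}\label{eq:DE}
\T=-\frac1z\big(\I_N+\cLt(\Tt)\big)^{-1},\qquad
\Tt=-\frac1z\big(\I_M+\cL(\T)\big)^{-1}.
\end{equation}

\begin{proposition}\label{prop:exist}
Let $z\in\mathbb{C}\setminus\mathbb{R}_+$, and let $w$ be the square root of $-z$ with $\Re w>0$. Then \eqref{eq:DE} has exactly one solution $(\T(z),\Tt(z))$ such that $w\T(z)$ and $w\Tt(z)$ are accretive.
\end{proposition}
\textit{Proof:} See Appendix \ref{app:exist}. \qed

\begin{remark}
In \cite{ZTZXS}, the solution is selected by requiring $\T$ and $\Tt$ to be Stieltjes transforms of positive matrix measures on $\mathbb{R}_+$. For $\lambda\ge0$, the number $w/(\lambda-z)=(w+\lambda/w)^{-1}$ has positive real part. Hence that solution is the one in Proposition \ref{prop:exist}. We never use the Stieltjes representation, but Remark \ref{rem:stieltjes} recovers it.
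\end{remark}

\subsection{Deterministic Approximation of the Resolvent}
Let $\ell$ be the dimension of the span of the blocks $\C_{ij}$. For $\U\in\mathbb{U}(M)$, put $\C_U=(\U^\top\otimes\I_N)\C(\U^*\otimes\I_N)$. Let $\K_U$ be the real symmetric $M\times M$ matrix whose $(i,j)$ entry is the spectral norm of the $(i,j)$ block of $\C_U$. Define
\begin{equation}
m_U=\max_i\sum_j|i-j|\,[\K_U]_{i,j},\qquad
\FN=\frac1N\min\Big\{\sqrt\ell,\ 1+\inf_{\U\in\mathbb{U}(M)}\norm{\K_U}^2\sqrt{1+m_U}\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
Under Assumptions \ref{as:1} and \ref{as:2}, for all $z\in\mathbb{C}\setminus\mathbb{R}_+$,
\begin{equation}\label{eq:main}
\norm{\E\Q(z)-\T(z)}_*\lesssim\frac{(1+|z|)^7}{\dz^{11}}\,\FN .
\end{equation}
\end{theorem}
\textit{Proof:} See Appendix \ref{app:main}. \qed

To state the theorem of Zhuang \textit{et al.}, let $W_U$ be the bandwidth of $\K_U$, that is, the least $W\ge0$ such that $[\K_U]_{i,j}=0$ whenever $|i-j|>W$. Put
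\begin{equation}
\EN=\frac1N\min\Big\{\sqrt\ell,\ 1+\inf_{\U\in\mathbb{U}(M)}\norm{\K_U}^2\min(N,W_U+1)\Big\},\qquad
\Psi(z)=\sum_{j=9}^{12}\sum_{i=0}^{j}\frac{|z|^i}{\dz^j}.
\end{equation}

\begin{corollary}[Theorem 2 of \cite{ZTZXS}]\label{cor:source}
Under Assumptions \ref{as:1} and \ref{as:2}, we have $\FN\lesssim\EN$. For all deterministic $\A$ and all $z\in\mathbb{C}\setminus\mathbb{R}_+$,
\begin{equation}
\big|\Tr\A\,\E\Q(z)-\Tr\A\T(z)\big|\lesssim\norm{\A}\,\frac{\Psi(z)\,\EN}{\dz^4}.
\end{equation}
\end{corollary}
\textit{Proof:} The entries of $\K_U$ are at most $c$, so $m_U\le cW_U(W_U+1)$. Also $W_U+1\le M\le cN$. Thus $\sqrt{1+m_U}\lesssim W_U+1\lesssim\min(N,W_U+1)$, which gives $\FN\lesssim\EN$. Since $\dz\le|z|$, we have $(1+|z|)^7/\dz^7\le(1+|z|)^9/\dz^9\lesssim\Psi(z)$. Now apply \eqref{eq:main}. \qed

\subsection{Convergence of the EMI}
For $x>0$, with $\T$ and $\Tt$ evaluated at $z=-x$, define
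\begin{equation}\label{eq:Ibar}
\overline{\mathcal{I}}(x)=\log\det\big(\I_N+\cLt(\Tt)\big)+\log\det\big(\I_M+\cL(\T)\big)-x\Tr\cL(\T)\Tt .
\end{equation}

\begin{theorem}\label{thm:emi}
Under Assumptions \ref{as:1} and \ref{as:2}, for all $\sigma>0$,
\begin{equation}
\big|\E\,\mathcal{I}(\sigma^2)-\overline{\mathcal{I}}(\sigma^2)\big|\lesssim(\sigma^{-6}+\sigma^{-20})\,\FN .
\end{equation}
\end{theorem}
\textit{Proof:} See Appendix \ref{app:emi}. \qed

Because $\FN\lesssim\EN$, this contains \cite[Theorem 3]{ZTZXS}.

\subsection{Rates for Structured Channel Models}

\textit{1) Separable and Column-Independent Models:} A sum of $L$ independent Kronecker channels has $\ell\le L$, so $\FN\le\sqrt L/N$. Independent columns give $m_I=0$ and $\norm{\K_I}\le c$, so $\FN\lesssim1/N$. These are the rates of \cite{HKLNP,DL,KA}.

\textit{2) Decaying Column Correlation:} Suppose that $\norm{\C_{ij}}\le c(1+|i-j|)^{-\alpha}$ for a fixed $\alpha>1$. Then $\norm{\K_I}=\mathcal{O}(1)$. For $\alpha>2$, we have $m_I=\mathcal{O}(1)$ and $\FN=\mathcal{O}(N^{-1})$. For $1<\alpha<2$, we have $m_I=\mathcal{O}(N^{2-\alpha})$ and $\FN=\mathcal{O}(N^{-\alpha/2})$. The band term of $\EN$ in this basis does not detect such decay, since $W_I$ may equal $M-1$.

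\section{Conclusion}\label{sec:concl}
We reproved the resolvent and EMI approximations of \cite{ZTZXS} using one integration by parts and a maximum principle. The rank and band structure of the covariance enter through a single crossing term. Sharper estimates of that term would therefore give better rates for other channel models, with no change to the rest of the proof.

\appendices

\section{Mathematical Tools}\label{app:tools}

\subsection{Accretive Matrices}
Fix $z$, let $w$ be as in Proposition \ref{prop:exist}, and put
\begin{equation}
\eta=\Re w,\qquad \delta=|w|\eta,\qquad \theta=(1+|z|)/\delta .
\end{equation}
Since $|w|^2=|z|$ and $\dz\le|z-(\Im w)^2|=\eta\,|\eta+2\mathrm{i}\,\Im w|$, we have
\begin{equation}\label{eq:scales}
\max\{1,\ \delta^{-1},\ |w|/\eta\}\le\theta,\qquad \eta^{-2}=|z|/\delta^2\le\theta^2,\qquad \dz\le2\delta .
\end{equation}
Every invertible $\G$ satisfies
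\begin{equation}\label{eq:re}
\Re\G=\G\,\Re(\G^{-1})\,\G^H=\G^H\,\Re(\G^{-1})\,\G .
\end{equation}
If $\X$ is accretive, then $\Re\,\x^H(w\I+\X)\x\ge\eta\norm{\x}^2$ for all $\x$. Together with \eqref{eq:re}, this shows that
\begin{equation}\label{eq:inv}
\X\text{ accretive}\ \Longrightarrow\ (w\I+\X)^{-1}\text{ exists, is accretive, and has norm at most }\eta^{-1}.
\end{equation}
Expectations and the maps $\cL$ and $\cLt$ preserve accretivity.

\subsection{Gaussian Tools}
Let $g_k$ be i.i.d.\ $\mathcal{CN}(0,1)$, and write $\partial_k=\partial/\partial g_k$ and $\bar\partial_k=\partial/\partial g_k^*$. Suppose that $f$ is $C^1$ and that $f$ and its first derivatives grow at most polynomially. Then \cite{HKLNP}
\begin{equation}\label{eq:gauss}
\E[g_kf]=\E[\bar\partial_kf],\qquad \Var f\le\sum_k\E\big[|\partial_kf|^2+|\bar\partial_kf|^2\big].
\end{equation}
We also use the standard bound $\E\norm{\boldsymbol\Gamma}^2\le K_0(N+M)$, with $K_0$ universal, for an $N\times M$ matrix $\boldsymbol\Gamma$ with i.i.d.\ $\mathcal{CN}(0,1)$ entries. It is the integrated form of \cite[Theorem 4.4.5]{Vershynin}.

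Let $\Vecm(\V_k)$ be the $k$th column of $(\C/M)^{1/2}$. We may then write $\Hm=\sum_kg_k\V_k$, and
\begin{equation}\label{eq:V}
\cL(\X)=\sum_k\V_k^H\X\V_k,\qquad
\cLt(\Y)=\sum_k\V_k\Y\V_k^H,\qquad
\sum_k\V_k\e_i\e_j^\top\V_k^H=\frac{\C_{ij}}M .
\end{equation}

\begin{lemma}\label{lem:cov}
For matrices $\X$ of the appropriate sizes,
\begin{equation}\label{eq:cov}
\sum_k|\Tr\V_k^H\X|^2\le\frac cM\norm{\X}_F^2,\qquad
\norm{\cL(\X)}\le\frac cM\norm{\X}_*,\qquad
\E\norm{\Hm}^2\lesssim1 .
\end{equation}
By conjugation, the first bound also holds with $\V_k$ in place of $\V_k^H$.
\end{lemma}
\textit{Proof:} The first sum equals $\Vecm(\X)^H\C\Vecm(\X)/M$. For unit vectors $\x$ and $\y$, we have $\x^H\cL(\X)\y=M^{-1}\Tr[(\y^\top\otimes\I)\C(\x^*\otimes\I)\X]$, which gives the second bound. For the third, take $\Hm'$ independent of $\Hm$ with $\Vecm(\Hm')\sim\mathcal{CN}(\mathbf{0},(c\I-\C)/M)$. Then $\Hm+\Hm'$ has the law of $\sqrt{c/M}\,\boldsymbol\Gamma$, and Jensen's inequality gives $\E\norm{\Hm}^2\le\E\norm{\Hm+\Hm'}^2\lesssim1$. \qed

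\subsection{Entries of an Inverse}
We use the Schur test: if every row and column of $|\X|$ sums to at most $s$, then $\norm{\X}\le s$.

\begin{lemma}\label{lem:decay}
Let $\Y=(\I_M+\Lm)^{-1}$ and $t\ge1$. Suppose that every row and column of the matrix with entries $|i-j|\,|[\Lm]_{i,j}|$ sums to at most $\beta t$. Then
\begin{equation}
\big\lVert\,|\Y|\,\big\rVert\le\sqrt{5t}\,\big(\norm{\Y}+\beta\norm{\Y}^2\big).
\end{equation}
\end{lemma}
\textit{Proof:} Let $\J=\diag(1,\dots,M)$. The matrix $\J\Y-\Y\J=-\Y(\J\Lm-\Lm\J)\Y$ has entries $(i-j)[\Y]_{i,j}$. By the Schur test for $\J\Lm-\Lm\J$, its norm is at most $\beta t\norm{\Y}^2$. The Euclidean norm of a row is at most the spectral norm, so the Cauchy--Schwarz inequality gives
\begin{equation}
\Big(\sum_j|[\Y]_{i,j}|\Big)^2
\le\sum_{n\in\mathbb{Z}}\frac1{1+n^2/t^2}\ \sum_j\Big(1+\frac{(i-j)^2}{t^2}\Big)|[\Y]_{i,j}|^2
\le(1+\pi t)\big(\norm{\Y}^2+\beta^2\norm{\Y}^4\big).
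\end{equation}
The same bound holds for columns. Apply the Schur test to $|\Y|$. \qed

\subsection{A Maximum Principle}
For $\X$ of size $N+M$, define
\begin{equation}
\cS(\X)=\E[\W\X\W],\qquad \W=\begin{bmatrix}\mathbf{0}&\Hm\\ \Hm^H&\mathbf{0}\end{bmatrix}.
\end{equation}
Then $\Re\cS(\X)=\cS(\Re\X)$ and $\cS(\diag(\X_1,\X_2))=\diag(\cLt(\X_2),\cL(\X_1))$. Consequently, \eqref{eq:DE} says that $\G=\diag(w\T,w\Tt)$ solves
\begin{equation}\label{eq:MDE}
\G^{-1}=w\I+\cS(\G).
\end{equation}

\begin{lemma}\label{lem:stab}
Let $\G_1$ and $\G_2$ be invertible accretive matrices of norm at most $\eta^{-1}$. If $\G_1$ solves \eqref{eq:MDE} and $\G_2^{-1}=w\I+\cS(\G_2)+\D$, then $\norm{\G_1-\G_2}\le4\eta^{-2}\norm{\D}$.
\end{lemma}
\textit{Proof:} Since $\norm{\G_1-\G_2}\le2/\eta$, we may assume that $\norm{\D}\le\eta/2$. Then
\begin{equation}\label{eq:lower}
\Re(\G_1^{-1})=\eta\I+\cS(\Re\G_1),\qquad \Re(\G_2^{-1})\succeq\tfrac\eta2\I+\cS(\Re\G_2).
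\end{equation}
These matrices are positive definite, and by \eqref{eq:re} so are $\Re\G_1$ and $\Re\G_2$. Write $\norm{\x}_{\X}^2=\x^H(\Re\X)\x$, and set
\begin{equation}\label{eq:u}
u=\max_{\x,\y\ne\mathbf{0}}\frac{|\x^H(\G_1-\G_2)\y|}{\norm{\x}_{\G_1}\norm{\y}_{\G_2}}
=\max_{\p,\q\ne\mathbf{0}}\frac{|\p^H(\G_2^{-1}-\G_1^{-1})\q|}{\norm{\p}_{\G_1^{-1}}\norm{\q}_{\G_2^{-1}}}.
\end{equation}
The two maxima agree by \eqref{eq:re} and the substitution $\p=\G_1^H\x$, $\q=\G_2\y$.

Choose unit vectors $\p$ and $\q$ attaining the second maximum, and put $a=\p^H\cS(\Re\G_1)\p$ and $b=\q^H\cS(\Re\G_2)\q$. The first expression for $u$ and the Cauchy--Schwarz inequality give
\begin{equation}
|\p^H\cS(\G_1-\G_2)\q|\le u\,\E\big[\norm{\W\p}_{\G_1}\norm{\W\q}_{\G_2}\big]\le u\sqrt{ab}.
\end{equation}
Since $\G_2^{-1}-\G_1^{-1}=\D-\cS(\G_1-\G_2)$, the second expression for $u$ and \eqref{eq:lower} now give
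\begin{equation}
u\Big(\frac\eta{\sqrt2}+\sqrt{ab}\Big)\le u\sqrt{(\eta+a)\Big(\frac\eta2+b\Big)}\le\norm{\D}+u\sqrt{ab}.
\end{equation}
Hence $u\le\sqrt2\,\norm{\D}/\eta$. Finally, $\norm{\x}_{\G_i}^2\le\norm{\x}^2/\eta$, so \eqref{eq:u} gives $\norm{\G_1-\G_2}\le u/\eta$. \qed

\section{Proof of Proposition \ref{prop:exist}}\label{app:exist}
The accretive matrices $\diag(\X_1,\X_2)$ of norm at most $\eta^{-1}$ form a compact convex set. By \eqref{eq:inv}, the continuous map $\G\mapsto(w\I+\cS(\G))^{-1}$ sends this set into itself. Brouwer's theorem gives a fixed point, which solves \eqref{eq:MDE}. Every accretive solution has norm at most $\eta^{-1}$ by \eqref{eq:inv}, so Lemma \ref{lem:stab} with $\D=\mathbf{0}$ gives uniqueness. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
If $\C=\mathbf{0}$, then $\Q=\T=-\I/z$, so we assume $\ell\ge1$. The channel $\Hm\U$ has covariance $\C_U/M$ and the same resolvent as $\Hm$. Its equations \eqref{eq:DE} are solved by $(\T,\U^H\Tt\U)$. Thus the left-hand side of \eqref{eq:main} does not depend on $\U$. Writing $\K=\K_I$ and $m=m_I$, it suffices to prove \eqref{eq:main} with $\FN$ replaced by
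\begin{equation}
\mathsf{f}=\frac1N\min\Big\{\sqrt\ell,\ 1+\norm{\K}^2\sqrt{1+m}\Big\},
\end{equation}
and then to apply the result to $\Hm$ and to each $\Hm\U$.

Put $\Qc=\Q-\E\Q$ and
\begin{equation}
\Y=\big(\I_M+\cL(\Q)\big)^{-1},\qquad
\Y_0=\big(\I_M+\cL(\E\Q)\big)^{-1},\qquad
\R=\big(\cLt(\Y_0)-z\I_N\big)^{-1}.
\end{equation}
Here $\Y$ is random, while $\Y_0$ and $\R$ are deterministic. The matrix $\R$ is the intermediate matrix $\T_\alpha$ of \cite{ZTZXS}. These definitions can be rewritten as
\begin{equation}\label{eq:chain}
\begin{aligned}
w\Q&=(w\I+\Hm\Hm^H/w)^{-1},&\qquad \Y/w&=(w\I+\cL(w\Q))^{-1},\\
\Y_0/w&=(w\I+\cL(w\E\Q))^{-1},& w\R&=(w\I+\cLt(\Y_0/w))^{-1}.
\end{aligned}
\end{equation}
By successive use of \eqref{eq:inv}, all four matrices exist, are accretive, and have norm at most $\eta^{-1}$. Hence
\begin{equation}\label{eq:apriori}
\norm{\Q},\norm{\R}\le\delta^{-1}\le\theta,\qquad \norm{\Y},\norm{\Y_0}\le\theta .
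\end{equation}
These bounds also verify the growth condition in every use of \eqref{eq:gauss} below.

\subsection{Stochastic Step}

\textit{1) An Exact Identity:} Fix a deterministic $\A$ with $\norm{\A}\le1$, and put $\B=\R\A$. We have
\begin{equation}
\bar\partial_k\Hm^H=\V_k^H,\qquad
\bar\partial_k\Q=-\Q\Hm\V_k^H\Q,\qquad
\bar\partial_k\Y=\Y\cL(\Q\Hm\V_k^H\Q)\Y .
\end{equation}
In $\Tr\B\Q\Hm\Y\Hm^H$, expand the factor $\Hm=\sum_kg_k\V_k$ and integrate by parts. Differentiating $\Q$, $\Hm^H$, and $\Y$ in turn, and using \eqref{eq:V}, we obtain
\begin{equation}
\E\Tr\B\Q\Hm\Y\Hm^H=-\E\Tr\B\Q\Hm\cL(\Q)\Y\Hm^H+\E\Tr\B\Q\cLt(\Y)+\E\,\Xi,
\end{equation}
where the crossing term is
\begin{equation}\label{eq:Xi}
\Xi=\sum_k\Tr\big[\Pm\V_k\Y\cL(\Sm\V_k^H\Q)\big],\qquad \Pm=\Y\Hm^H\B\Q,\qquad \Sm=\Q\Hm .
\end{equation}
The reason for keeping $\Y$ random is that $(\I+\cL(\Q))\Y=\I$ holds exactly. Therefore
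\begin{equation}
\E\Tr\B\Q\Hm\Hm^H=\E\Tr\B\Q\cLt(\Y)+\E\,\Xi .
\end{equation}
Since $\Q-\R=\Q(\cLt(\Y_0)-\Hm\Hm^H)\R$, it follows from \eqref{eq:L} that
\begin{equation}\label{eq:identity}
\Tr\A(\E\Q-\R)=\varepsilon-\E\,\Xi,\qquad \varepsilon=\E\Tr\big[\cL(\B\Q)(\Y_0-\Y)\big].
\end{equation}

\textit{2) The Term $\varepsilon$:} For deterministic $\X$, we have $\partial_k\Tr\X\Q=-\Tr\V_k\Hm^H\Q\X\Q$ and $\bar\partial_k\Tr\X\Q=-\Tr\V_k^H\Q\X\Q\Hm$. By \eqref{eq:gauss} and Lemma \ref{lem:cov}, $\Var(\Tr\X\Q)\lesssim\norm{\X}_F^2/(N\delta^4)$. Apply this to each entry in \eqref{eq:L}, and use $\norm{\C}_F^2\le c^2NM$. For deterministic $\X$, the result is
\begin{equation}\label{eq:var}
\E\norm{\cL(\X\Qc)}_F^2\lesssim\frac{\norm{\X}^2\norm{\C}_F^2}{M^2N\delta^4}\lesssim\frac{\norm{\X}^2}{N\delta^4}.
\end{equation}
Now $\Y_0-\Y=\Y\cL(\Qc)\Y_0$, and the factor $\cL(\Qc)\Y_0$ has mean zero. We may therefore subtract the deterministic matrix $\cL(\B\E\Q)\Y_0$ from $\cL(\B\Q)\Y$, which gives
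\begin{equation}
\varepsilon=\E\Tr\Big[\Big(\cL(\B\Qc)\Y-\cL(\B\E\Q)\Y\cL(\Qc)\Y_0\Big)\cL(\Qc)\Y_0\Big].
\end{equation}
We have $\norm{\B}\le\theta$, and $\norm{\cL(\B\E\Q)}\lesssim\theta^2$ by Lemma \ref{lem:cov}. The Cauchy--Schwarz inequality, \eqref{eq:apriori}, and \eqref{eq:var} yield
\begin{equation}\label{eq:eps}
|\varepsilon|\lesssim\frac{\theta^3+\theta^5}{N\delta^4}\lesssim\frac{\theta^5}{N\delta^4}.
\end{equation}

\textit{3) The Term $\Xi$:} We give two bounds, each valid for every realization of $\Hm$. Put
\begin{equation}\label{eq:rho}
\rho=\norm{\Pm}\norm{\Sm}\norm{\Q}\le\theta\delta^{-4}\norm{\Hm}^2 .
\end{equation}

For the first bound, let $\mathbf{E}_1,\dots,\mathbf{E}_\ell$ be a Frobenius-orthonormal basis of the span of the blocks of $\C$, and write $\C_{ji}=\sum_s[\D_s]_{i,j}\mathbf{E}_s$. Then $\cL(\X)=M^{-1}\sum_s\Tr(\mathbf{E}_s\X)\D_s$ and $\sum_s\norm{\D_s}_F^2=\norm{\C}_F^2$. Substitution in \eqref{eq:Xi} gives
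\begin{equation}
\Xi=\frac1M\sum_{s=1}^\ell\sum_k\Tr(\V_k^H\Q\mathbf{E}_s\Sm)\,\Tr(\V_k\Y\D_s\Pm).
\end{equation}
By the Cauchy--Schwarz inequality in $k$, Lemma \ref{lem:cov}, and the Cauchy--Schwarz inequality in $s$,
\begin{equation}\label{eq:first}
|\Xi|\le\frac{c\rho\theta}{M^2}\sum_s\norm{\D_s}_F\le\frac{c\rho\theta\sqrt\ell\,\norm{\C}_F}{M^2}\lesssim\rho\,\theta\,\frac{\sqrt\ell}N .
\end{equation}

For the second bound, write the trace in \eqref{eq:Xi} in coordinates. By \eqref{eq:L}, $[\cL(\Sm\V_k^H\Q)]_{b,j}=M^{-1}\sum_i\e_i^\top\V_k^H\Q\C_{jb}\Sm\e_i$. Summing over $k$ with the last identity in \eqref{eq:V} gives
\begin{equation}
\Xi=\frac1{M^2}\sum_{a,b,i,j}[\Y]_{a,b}\ \e_j^\top\Pm\,\C_{ai}\,\Q\,\C_{jb}\,\Sm\,\e_i .
\end{equation}
Let $\mathbf{1}\in\mathbb{R}^M$ be the all-ones vector. Since $\K$ is symmetric,
\begin{equation}
|\Xi|\le\frac\rho{M^2}\,(\K\mathbf{1})^\top|\Y|\,(\K\mathbf{1})\le\frac\rho M\norm{\K}^2\,\big\lVert\,|\Y|\,\big\rVert .
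\end{equation}
By \eqref{eq:L} and \eqref{eq:apriori}, $|[\cL(\Q)]_{i,j}|\le c\theta[\K]_{i,j}$. Lemma \ref{lem:decay} thus applies with $\Lm=\cL(\Q)$, $t=1+m$, and $\beta=c\theta$. It gives
\begin{equation}\label{eq:second}
|\Xi|\lesssim\rho\,\theta^3\,\frac{\norm{\K}^2\sqrt{1+m}}N .
\end{equation}

By \eqref{eq:rho} and Lemma \ref{lem:cov}, $\E\rho\lesssim\theta\delta^{-4}$. Insert \eqref{eq:eps} and the better of \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:identity}. Maximizing over $\A$, we conclude that
\begin{equation}\label{eq:stoch}
\norm{\E\Q-\R}_*\lesssim\theta^5\delta^{-4}\,\mathsf{f}.
\end{equation}

\subsection{Deterministic Step}
Take $\G_1=\diag(w\T,w\Tt)$ and $\G_2=\diag(w\R,\Y_0/w)$. The second line of \eqref{eq:chain} says that
\begin{equation}
\G_2^{-1}=w\I+\cS(\G_2)+\D,\qquad \D=\diag\big(\mathbf{0},\,w\cL(\E\Q-\R)\big).
\end{equation}
Lemmas \ref{lem:stab} and \ref{lem:cov}, together with \eqref{eq:scales}, give
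\begin{equation}
\norm{\R-\T}_*\le N\norm{\R-\T}\le\frac{4N}{\eta^2}\norm{\cL(\E\Q-\R)}\le4c^2\theta^2\norm{\E\Q-\R}_* .
\end{equation}
By \eqref{eq:stoch} and the triangle inequality, $\norm{\E\Q-\T}_*\lesssim\theta^7\delta^{-4}\mathsf{f}=(1+|z|)^7\delta^{-11}\mathsf{f}$. Since $\dz\le2\delta$, this proves Theorem \ref{thm:main}. \qed

\begin{remark}[Stieltjes representation]\label{rem:stieltjes}
The following consequence is not used elsewhere. Let $\Hm^{(n)}=n^{-1/2}\sum_k\V_k\otimes\boldsymbol\Gamma_k$, where the $\boldsymbol\Gamma_k$ are independent $n\times n$ matrices with i.i.d.\ $\mathcal{CN}(0,1)$ entries. This channel satisfies the assumptions with the same $c$, and its solution is $(\T\otimes\I_n,\Tt\otimes\I_n)$. The rate in Theorem \ref{thm:main} is always at most $1$, because $\ell\le N^2$. Hence the normalized partial trace of the expected resolvent of $\Hm^{(n)}$ over the second factor tends to $\T(z)$ as $n\to\infty$. This partial trace is the Stieltjes transform of a positive matrix measure on $\mathbb{R}_+$ with mass $\I_N$ and first moment $\cLt(\I_M)$. These measures are tight, so $\T$ is the Stieltjes transform of such a measure with mass $\I_N$. Exchanging $\Hm$ and $\Hm^H$ gives the corresponding statement for $\Tt$.
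\end{remark}

\section{Proof of Theorem \ref{thm:emi}}\label{app:emi}
As in \cite{ZTZXS}, we integrate the resolvent along the negative axis. Let $z=-x$ with $x>0$, so that $w=\eta=\sqrt x$. Taking adjoints in \eqref{eq:DE} and using uniqueness shows that $\T$ and $\Tt$ are Hermitian. They are therefore positive definite, with norms at most $1/x$. Lemma \ref{lem:stab}, applied to the solutions at $w$ and $w'>w$ with $\D=(w'-w)\I$, shows that they are locally Lipschitz in $x$.

View the right-hand side of \eqref{eq:Ibar} as a function of three independent arguments $x$, $\T$, and $\Tt$. It is smooth near the solution. Its derivatives in $\T$ and $\Tt$, in Hermitian directions $\X_1$ and $\X_2$, are
\begin{equation}
\Tr\Big[\cL(\X_1)\Big(\big(\I+\cL(\T)\big)^{-1}-x\Tt\Big)\Big],\qquad
\Tr\Big[\cLt(\X_2)\Big(\big(\I+\cLt(\Tt)\big)^{-1}-x\T\Big)\Big].
\end{equation}
Both vanish by \eqref{eq:DE}. Taylor's formula and the Lipschitz property then show that $\overline{\mathcal{I}}$ is differentiable, with
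\begin{equation}
\overline{\mathcal{I}}'(x)=-\Tr\T\cLt(\Tt)=\Tr\T(-x)-N/x .
\end{equation}
Likewise, $\mathcal{I}'(x)=\Tr\Q(-x)-N/x\le0$. Both $\mathcal{I}$ and $\overline{\mathcal{I}}$ tend to zero as $x\to\infty$. Tonelli's theorem and Theorem \ref{thm:main} give
\begin{equation}
\big|\E\,\mathcal{I}(\sigma^2)-\overline{\mathcal{I}}(\sigma^2)\big|
\le\int_{\sigma^2}^\infty\big|\Tr\big(\T(-x)-\E\Q(-x)\big)\big|\,\mathrm{d}x
\lesssim\FN\int_{\sigma^2}^\infty\frac{(1+x)^7}{x^{11}}\,\mathrm{d}x
\lesssim(\sigma^{-6}+\sigma^{-20})\,\FN ,
\end{equation}
as claimed. \qed

\end{document}
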